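\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\bE{\mathbb{E}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\Pb{\mathbb{P}}
\def\one{\mathbf{1}}
\def\tail{\overline{\Phi}}
\DeclareMathOperator{\Piv}{Piv}

\title[Universality of thresholds for random geometric graphs]{Universality of thresholds for random geometric graphs\\ in polylogarithmic dimension}
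\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spherical random geometric graph $G(n,d,p)$ can be told apart from $G(n,p)$ whenever $d\ll (np\log p^{-1})^3$. Even a monotone coupling between the two models requires $d$ to be about $np$ or more. We show that for many of the classical questions about random graphs, the geometry stops mattering far earlier.

If an increasing property is generated by graphs of maximum degree at most $\Delta$, and $d\ge C\eps^{-2}\Delta\log^3 n$, then its probability in $G(n,d,p)$ lies between its probabilities in $G(n,(1-\eps)p)$ and $G(n,(1+\eps)p)$, up to an error of $n^{-10}$. For bounded $\Delta$ the condition on $d$ is optimal up to the value of $C$, and in general it is optimal up to logarithmic factors. Thus clique factors, powers of Hamilton cycles and all other bounded-degree structures have their Erd\H{o}s--R\'enyi thresholds once $d\gg\log^3 n$. We also find the chromatic and independence numbers of $G(n,d,p)$ asymptotically for all $1/n\ll p\le 1/2$ and $d\gg \log^7 n$. The proof is a Gaussian interpolation, in which the effect of the geometry is controlled by the information carried by the pivotal edges at one vertex.
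\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of the binomial random graph $G(n,p)$ concerns the densities at which given structures appear in it. Its landmarks include the chromatic number \cite{Bol88,Luc91}, the threshold for clique factors \cite{JKV08}, and the Kahn--Kalai conjecture \cite{PP24}. The proofs of these results rely heavily on the independence of the edges.

The basic model with dependent edges is the random geometric graph of Gilbert \cite{Gil61}, whose vertices are random points and whose edges join nearby points. We work with the \emph{spherical random geometric graph} $G(n,d,p)$. Here $x_1,\dots,x_n$ are independent uniform points of $\bS^{d-1}\subseteq\bR^d$, and $ij$ is an edge if $\langle x_i,x_j\rangle\ge\tau$, where $\tau=\tau(d,p)$ gives this event probability $p$. In fixed dimension, geometric graphs have a theory of their own, quite unlike that of $G(n,p)$; see \cite{Pen03,GRK05,Nar26}.

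The dependence between edges weakens as $d$ grows. Devroye, Gy\"orgy, Lugosi and Udina \cite{DGLU11} began the study of this regime. Bubeck, Ding, Eldan and R\'acz \cite{BDER16} then asked for the dimension at which $G(n,d,p)$ and $G(n,p)$ become close in total variation. Signed triangles separate the models when $d\ll(np\log p^{-1})^3$ \cite{BDER16,LMSY22}. After work in \cite{BBN20,LMSY22}, this bound was shown to be sharp by Hunter, Milojevi\'c and Sudakov \cite{HMS26} for $p\ge n^{-1/5}\operatorname{polylog}(n)$, and by Du, Mao, Sun, Wu and Xu \cite{DMSWX26a,DMSWX26b} whenever the average degree grows polynomially.

A graph may fail a statistical test and still contain the same structures as $G(n,p)$. Improving on \cite{LMSY22}, Bangachev and Bresler \cite{BB24} constructed a coupling in which
\begin{equation}\label{eq:sandwich}
G(n,(1-\eps)p)\subseteq G(n,d,p)\subseteq G(n,(1+\eps)p)
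\end{equation}
with high probability, provided that $d\ge C\eps^{-2}(np+\log n)\log^4 n$. In this range all thresholds transfer from $G(n,p)$, which partly answers a question of Perkins \cite{Per24} on sharp thresholds in high dimension.

They also showed that no such coupling exists when $d$ is much smaller than $np$. Indeed, $G(n,d,p)$ has only $O(nd\log n)$ bits of entropy, which is then far less than its number of edges. As far as we know, no general method for transferring thresholds was available below this barrier. For instance, the threshold for a triangle factor was known to be the binomial one only for $d\ge n^{1/3}\operatorname{polylog}(n)$. On the other hand, for fixed $p$ the clique number already behaves as in $G(n,p)$ in polylogarithmic dimension \cite{DGLU11}. This leads to the following question.
\[
\text{In which dimensions does a given structure appear in $G(n,d,p)$ when it appears in $G(n,p)$?}
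\]

We show that the dimension needed is governed by the degrees of the structure, however large the degrees of the random graph may be. Say that a set $\cP$ of graphs on $[n]$ is \emph{generated in degree $\Delta$} if there is a family $\cF$ of graphs on $[n]$, each of maximum degree at most $\Delta$, such that $\cP$ consists of the graphs containing a member of $\cF$. No symmetry or other structure is required of $\cF$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all large $n$. Let $n^{-3}\le p\le 1/2$, $1/n\le\eps\le 1/2$ and $\Delta\ge1$, and suppose that
\[
d\ge C\eps^{-2}\Delta\log^3 n.
\]
Then every property $\cP$ generated in degree $\Delta$ satisfies
\[
\Pb[G(n,(1-\eps)p)\in\cP]-n^{-10}\le\Pb[G(n,d,p)\in\cP]\le\Pb[G(n,(1+\eps)p)\in\cP]+n^{-10}.
\]
\end{theorem}

For bounded $\Delta$ the condition on $d$ is best possible up to the value of $C$, and the linear dependence on $\Delta$ is best possible up to logarithmic factors.

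\begin{theorem}\label{thm:optimal}
There are absolute constants $c,C>0$ such that the following holds for all large $n$.
\begin{enumerate}[label=(\alph*)]
\item Let $1/n\le\eps\le1/2$, $p=\eps/n$ and $2\log n\le d\le c\eps^{-2}\log^3n$. If $\cP$ is the property of containing a triangle, then $\Pb[G(n,d,p)\in\cP]\ge\Pb[G(n,(1+\eps)p)\in\cP]+\eps^4/7$.
\item Let $p\le1/2$ and $d\ge 2$, and let $\Delta$ be an integer with $Cd\log n\le\Delta\le np$. Then some isomorphism-invariant property generated in degree $\Delta$ holds with high probability in $G(n,d,p)$, but fails with high probability even in $G(n,3/4)$.
\end{enumerate}
\end{theorem}

So $\log^3 n$ is the critical dimension for bounded-degree structures. Above it, results about $G(n,p)$ can be imported without looking at their proofs.

\begin{corollary}\label{cor:thresholds}
Let $d\gg\log^3n$. If a nontrivial property generated in bounded degree has a threshold, or a sharp threshold, $p_0(n)\to0$ in $G(n,p)$, then it has the same one in $G(n,d,p)$.
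\end{corollary}

For example, the following hold in $G(n,d,p)$ whenever $d\gg\log^3n$.
\begin{itemize}
\item For fixed $r\ge3$ dividing $n$, a $K_r$-factor has the sharp threshold $((r-1)!\log n)^{1/\binom r2}n^{-2/r}$, by \cite{Kah23,Rio22,Hec21}.
\item The square of a Hamilton cycle has threshold $n^{-1/2}$, by \cite{KNP21}.
\item Any given spanning tree of bounded degree has threshold $(\log n)/n$, by \cite{Mon19}.
\item The threshold of every property generated in bounded degree is within a factor $O(\log n)$ of its Kahn--Kalai expectation threshold, by \cite{PP24}.
\end{itemize}
At the other end of the scale, taking $\Delta$ of order $np+\log n$ recovers the sandwich of \cite{BB24} with one logarithm fewer. Unlike theirs, our coupling is not algorithmic.

\begin{corollary}\label{cor:sandwich}
For $p,\eps$ as in Theorem~\ref{thm:main} and $d\ge C\eps^{-2}(np+\log n)\log^3n$, there is a coupling in which \eqref{eq:sandwich} holds with probability $1-O(n^{-10})$.
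\end{corollary}

A colouring of a sparse graph is certified by non-edges, and these have large degrees, so Theorem~\ref{thm:main} does not apply to it. With one more ingredient, our method extends the theorems of Bollob\'as \cite{Bol88} and \L uczak \cite{Luc91} to geometric graphs of polylogarithmic dimension. We do not expect the exponent $7$ below to be optimal.

\begin{theorem}\label{thm:chromatic}
Suppose that $np\to\infty$, $p\le1/2$ and $d\gg\log^7n$, and put $k=2\log(np)/\log\frac1{1-p}$. Then, with high probability,
\[
\alpha(G(n,d,p))=(1+o(1))k\qquad\text{and}\qquad\chi(G(n,d,p))=(1+o(1))\frac nk.
\]
\end{theorem}

\subsection{Sketch of the proof}
Like \cite{BBN20,LMSY22,HMS26}, we treat the vertices one at a time. Once the rest of the graph is fixed, $\cP$ becomes an increasing Boolean function $f$ of the neighbourhood of the current vertex. This neighbourhood is essentially $\{i:g_i\ge z\}$, where $z=\tau\sqrt d$ and $g$ is a Gaussian vector whose covariance is the Gram matrix $I+R$ of the earlier points. That matrix has rank at most $d$, so the law of the neighbourhood is far from a product measure, and we do not compare likelihoods. Instead we follow the single number $\bE f$ while the covariance moves along the path $I+tR$.

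By the interpolation formula of Plackett \cite{Pla54} and Slepian \cite{Sle62}, the derivative of $\bE f$ in $t$ is the Hessian of $\bE f$ paired with $R$. The main observation is that, since $f$ is monotone, this pairing equals $\frac12\bE[\pm v^TRv]$ for a random vector $v$ supported on the pivotal coordinates. The derivative in $z$ is $-\frac12\bE\|v\|_1$ for the \emph{same} vector. Although $R$ has a huge operator norm, it is small on nearly sparse vectors. So if $v$ is nearly sparse, the derivative in $t$ is a small multiple of the derivative in $z$, and a slight shift of $z$ pays for the whole interpolation. Neither derivative has to be small, which is why the argument works at sharp thresholds. Trading one derivative against another in this way goes back to Aizenman and Grimmett \cite{AG91}.

To show that $v$ is nearly sparse, we prove that under \emph{every} product measure the pivotal coordinates of $f$ carry only $O(\Delta\log n)$ bits of information, with very high probability. This is a weighted relative of the satisfiability coding lemma of Paturi, Pudl\'ak and Zane \cite{PPZ99}. For colourings we first discard most of the certificates, adapting the hypercontractivity argument of Lovett, Wu and Zhang \cite{LWZ20}.

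Weakly correlated Gaussians were already known to imitate independent ones for maxima \cite{CCK15}, and for functions with small second-level Fourier weight \cite{RT19,CHLT19}. Those results give additive errors that would be inverse polylogarithmic here, which is too large to sum over $n$ vertices. In our comparison the main error is a change of density. It does not accumulate, because each edge is handled only once.

\medskip\noindent
\textbf{Notation and conventions.} Logarithms are natural, $n$ is large, and $a\gg b$ means $a/b\to\infty$. The letters $C,c$ denote positive absolute constants that may change between occurrences. In hypotheses, $C$ is taken sufficiently large. We write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function, and $\tail=1-\Phi$. In Sections~\ref{sec:prelim}--\ref{sec:colour} we assume that $n^{-3}\le p\le1/2$ and $1/n\le\eps\le1/2$, and we put
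\[
z=\tau\sqrt d,\qquad\delta=9\sqrt{(\log n)/d},\qquad\rho=64\delta .
\]

\medskip\noindent
\textbf{Paper organization.} Section~\ref{sec:prelim} collects standard tools. In Section~\ref{sec:onevertex} we state the comparison for one vertex and the bound on pivotal information, and deduce Theorem~\ref{thm:main} and its corollaries. These two statements are proved in Sections~\ref{sec:interp} and~\ref{sec:tame}. Theorem~\ref{thm:chromatic} is proved in Section~\ref{sec:colour} and Theorem~\ref{thm:optimal} in Section~\ref{sec:optimal}.

\section{Preliminaries}\label{sec:prelim}

The four lemmas of this section are proved in the appendix.

\subsection{Gaussian estimates.}
Let $\lambda(a)=\phi(a)/\Phi(a)$ and $\ell(a)=\log(1/\Phi(a))$.

\begin{lemma}\label{lem:mills}
For all $a\in\bR$ we have $\lambda(a)\le1+|a|$, $\ \lambda(a)^2\le C\ell(a)$ and $\lambda(a)\le C(1+|a|)\ell(a)$.
\end{lemma}

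\begin{lemma}\label{lem:quantile}
There is an absolute constant $c_0>0$ such that if $d\ge C\eps^{-2}\log^3n$, then $0\le z\le6\sqrt{\log n}$, $\ \delta z\le c_0\eps/(2\sqrt{\log n})$, and
\[
(1-\eps)p\le\tail(z')\le(1+\eps)p\qquad\text{whenever }|z'-z|\le c_0\eps/\sqrt{\log n}.
\]
\end{lemma}

\subsection{Almost orthogonal vectors.}
All that we use about the latent points is the following form of the restricted isometry property \cite{CT05}.

\begin{definition}
For unit vectors $x_1,\dots,x_N$, let $R$ be the matrix with zero diagonal and $R_{ij}=\langle x_i,x_j\rangle$ for $i\ne j$. The vectors are \emph{almost orthogonal} if
\begin{equation}\label{eq:rip}
|v^TRv|\le\rho\|v\|_1\|v\|_2+\rho^2\|v\|_1^2\qquad\text{for all }v\in\bR^N.
\end{equation}
\end{definition}

This condition passes to subfamilies.

\begin{lemma}\label{lem:rip}
Suppose that $\delta\le1/2$. A standard Gaussian vector in $\bR^d$ has length $(1\pm\delta)\sqrt d$ with probability at least $1-n^{-30}$. Also, $n$ independent uniform points of $\bS^{d-1}$ are almost orthogonal with probability at least $1-n^{-30}$.
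\end{lemma}

\subsection{Boolean functions.}
We identify $\omega\in\{0,1\}^N$ with a subset of $[N]$, and always take $N\le n$. For $q\in(0,1)^N$, let $\mu_q$ be the product measure with marginals $\mu_{q_i}(1)=q_i$ and $\mu_{q_i}(0)=1-q_i$. We write $\mu_q(f)$ for the mean of $f$, and a scalar $q$ stands for a constant vector.

Let $f:\{0,1\}^N\to\{0,1\}$ be increasing. A \emph{minterm} of $f$ is a minimal set on which $f=1$. The \emph{dual} of $f$ is the increasing function $f^*(\omega)=1-f([N]\setminus\omega)$. A coordinate $i$ is \emph{pivotal} at $\omega$ if $f(\omega\cup\{i\})\ne f(\omega\setminus\{i\})$, and $\Piv(\omega)$ is the set of such coordinates.

A pair $(\omega,\omega')$ is \emph{$\beta$-resampled} from $\mu_q$ if $\omega\sim\mu_q$ and $\omega'$ is obtained by resampling each coordinate of $\omega$ independently with probability $\beta$. We need the following consequence of hypercontractivity.

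\begin{lemma}\label{lem:sse}
Let $q,\beta\in(0,1)$ with $\min(q,1-q)\ge n^{-3}$, and let $(\omega,\omega')$ be $\beta$-resampled from $\mu_q$. Then $\Pb[\omega,\omega'\in E]\le\mu_q(E)^{1+c\beta/\log n}$ for every $E\subseteq\{0,1\}^N$.
\end{lemma}

\section{Comparison at one vertex and the proof of Theorem~\ref{thm:main}}\label{sec:onevertex}

The quantity that drives the proof is the \emph{pivotal information}
\[
I_q(\omega)=\sum_{i\in\Piv(\omega)}\log\frac1{\mu_{q_i}(\omega_i)}.
\]

\begin{definition}
An increasing function $f:\{0,1\}^N\to\{0,1\}$ is \emph{$S$-tame} if $\Pb_{\omega\sim\mu_q}[I_q(\omega)>S]\le n^{-20}$ for every $q\in(0,1)^N$.
\end{definition}

Tame functions cannot tell a geometric neighbourhood from an independent one, up to a small change of density.

\begin{proposition}\label{prop:vertex}
Let $S\ge\log n$ and $d\ge C\eps^{-2}S\log^2n$. Fix almost orthogonal $x_1,\dots,x_N\in\bS^{d-1}$, let $x$ be uniform on $\bS^{d-1}$, and put $\omega^x=\{i:\langle x,x_i\rangle\ge\tau\}$. Then every $S$-tame function $f$ satisfies
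\[
\mu_{(1-\eps)p}(f)-n^{-14}\le\bE f(\omega^x)\le\mu_{(1+\eps)p}(f)+n^{-14}.
\]
\end{proposition}

It matters that $f$ may depend on $x_1,\dots,x_N$ in any way. In our application it is determined by the graph on these points, which may reveal their geometry. The next lemma supplies tame functions.

\begin{lemma}\label{lem:tame}
Let $f$ be increasing, and let $\Delta,M\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If all minterms of $f$ have size at most $\Delta$, then $f$ and $f^*$ are $(88\Delta\log n)$-tame.
\item If $f$ has at most $M$ minterms, then $f$ and $f^*$ are $(C\log(Mn)\log^2n)$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:vertex} and Lemma~\ref{lem:tame}]
We prove the upper bound. For $1\le j\le n$, define a graph $G_j$ on $[n]$ as follows. A pair $a<b$ with $b\le j$ is an edge if $\langle x_a,x_b\rangle\ge\tau$. A pair $a<b$ with $b>j$ is an edge with probability $(1+\eps)p$, independently of everything else. Thus $G_1\sim G(n,(1+\eps)p)$ and $G_n\sim G(n,d,p)$.

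To compare $G_j$ with $G_{j-1}$, condition on $x_1,\dots,x_{j-1}$ and on the pairs with $b>j$. In both graphs only the pairs $aj$ with $a<j$ remain undetermined. Their law is that of $\omega^{x_j}$ in $G_j$, and $\mu_{(1+\eps)p}$ in $G_{j-1}$. The indicator of $\cP$ is an increasing function $f$ of these pairs. Each minterm of $f$ has the form $\{a<j:aj\in H\}$ with $H\in\cF$, and so has size at most $\Delta$. Hence $f$ is $(88\Delta\log n)$-tame.

Proposition~\ref{prop:vertex} applies unless $x_1,\dots,x_{j-1}$ fail to be almost orthogonal. By Lemma~\ref{lem:rip},
\[
\Pb[G_j\in\cP]\le\Pb[G_{j-1}\in\cP]+n^{-14}+n^{-30}.
\]
Summing over $j$ gives the upper bound. The lower bound is obtained in the same way, with $(1-\eps)p$ in place of $(1+\eps)p$.
\end{proof}

This argument uses only the tameness of $f$, so it also covers some properties with dense certificates. Take the property of having diameter at most two. A vertex must be adjacent to each other vertex or to one of its neighbours, and to both ends of each pair that is otherwise too far apart. So $f^*$ has at most $2n$ minterms, and by Lemma~\ref{lem:tame}(b) the conclusion of Theorem~\ref{thm:main} holds for $d\ge C\eps^{-2}\log^5n$.

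\begin{proof}[Proof of Corollaries~\ref{cor:thresholds} and~\ref{cor:sandwich}]
If $d\gg\log^3n$ and $\Delta$ is bounded, then Theorem~\ref{thm:main} applies with some $\eps\to0$. A nontrivial threshold satisfies $p_0=\Omega(n^{-2})$, so densities outside $[n^{-3},1/2]$ are handled by monotonicity. This gives Corollary~\ref{cor:thresholds}.

Write $G_-,G,G_+$ for the three graphs in \eqref{eq:sandwich}. All their degrees are binomial. So for $\Delta=C(np+\log n)$, each of them has maximum degree at most $\Delta$ with probability at least $1-n^{-10}$. Given any increasing $\cP$, apply Theorem~\ref{thm:main} to the property generated by the members of $\cP$ of maximum degree at most $\Delta$. This gives
\[
\Pb[G_-\in\cP]-2n^{-10}\le\Pb[G\in\cP]\le\Pb[G_+\in\cP]+2n^{-10}.
\]
Strassen's theorem \cite{Str65} states that if two random elements $X,Y$ of a finite poset satisfy $\Pb[X\in\cP]\le\Pb[Y\in\cP]+\eta$ for all increasing $\cP$, then they can be coupled so that $X\le Y$ with probability at least $1-\eta$. Apply it twice, and join the two couplings along $G$.
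\end{proof}

\section{The interpolation}\label{sec:interp}

We deduce Proposition~\ref{prop:vertex} from the following comparison inequality.

\begin{lemma}\label{lem:gauss}
Let $g\sim\mathcal N(0,I+R)$, where $R$ has zero diagonal and satisfies \eqref{eq:rip}. Let $f$ be $S$-tame, with $\rho\sqrt S\le1/\sqrt{\log n}$, and put $w=C\rho\sqrt S$. Then for all $|u|\le n$,
\[
\mu_{\tail(u+w)}(f)-n^{-15}\le\bE f(\{i:g_i\ge u\})\le\mu_{\tail(u-w)}(f)+n^{-15}.
\]
\end{lemma}

We first express two derivatives of the multilinear polynomial $q\mapsto\mu_q(f)$ through one random vector. For $\omega\sim\mu_q$, put $\zeta_i=\one[i\in\Piv(\omega)]/\mu_{q_i}(\omega_i)$.

\begin{claim}\label{claim:derivatives}
For increasing $f$ and $i\ne j$,
\[
\partial_{q_i}\mu_q(f)=\tfrac12\bE[\zeta_i]\qquad\text{and}\qquad\partial_{q_i}\partial_{q_j}\mu_q(f)=\bE\big[(2f(\omega)-1)\zeta_i\zeta_j\big].
\]
\end{claim}

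\begin{proof}
The first derivative is $\Pb[i\in\Piv(\omega)]$. This event does not depend on $\omega_i$, and $\bE[1/\mu_{q_i}(\omega_i)]=2$.

For the second identity, fix all coordinates except $i$ and $j$. Then $f$ becomes a constant, a single variable, $\omega_i\wedge\omega_j$ or $\omega_i\vee\omega_j$. In the first two cases both sides vanish. For $\omega_i\wedge\omega_j$ the mixed derivative is $1$. Both coordinates are pivotal only at $(1,1)$, where $f=1$, so the right side is $1$ too. For $\omega_i\vee\omega_j$ the mixed derivative is $-1$. Both coordinates are pivotal only at $(0,0)$, where $f=0$, so the right side is $-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $\xi\sim\mathcal N(0,I)$ be independent of $g$. For $0\le t<1$ and $\theta\in\bR^N$, put
\[
\sigma=\sqrt{1-t},\qquad\omega=\{i:\sqrt t\,g_i+\sigma\xi_i\ge\theta_i\},\qquad P(t,\theta)=\bE f(\omega).
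\]
The vector $\sqrt t\,g+\sigma\xi$ has the nonsingular covariance $I+tR$. Its density $\psi_t$ satisfies $\partial_t\psi_t=\frac12\sum_{i\ne j}R_{ij}\partial_i\partial_j\psi_t$, as one sees by taking Fourier transforms. Since $P(t,\theta)=\int f(\{i:y_i\ge0\})\psi_t(y+\theta)\,dy$, we get
\begin{equation}\label{eq:heat}
\partial_tP=\frac12\sum_{i\ne j}R_{ij}\,\partial_{\theta_i}\partial_{\theta_j}P.
\end{equation}

Given $g$, the set $\omega$ has law $\mu_q$, where $q_i=\Phi(a_i)$ and $a_i=(\sqrt t\,g_i-\theta_i)/\sigma$. So $P=\bE_g[\mu_q(f)]$. By the chain rule and Claim~\ref{claim:derivatives}, for $i\neq j$,
\begin{equation}\label{eq:derivs}
-\partial_{\theta_i}P=\frac1{2\sigma}\bE[\phi(a_i)\zeta_i],\qquad
\partial_{\theta_i}\partial_{\theta_j}P=\frac1{\sigma^2}\bE\big[(2f(\omega)-1)\phi(a_i)\zeta_i\,\phi(a_j)\zeta_j\big].
\end{equation}
Let $K=7\sqrt{\log n}$, and define
\[
v_i=\sigma^{-1}\phi(a_i)\zeta_i\,\one[|a_i|\le K],\qquad D=-\sum_i\partial_{\theta_i}P.
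\]
The first formula in \eqref{eq:derivs} gives $\bE\|v\|_1\le2D$. In the second, the event that $|a_i|>K$ or $|a_j|>K$ depends only on $g$. It contributes at most $\phi(K)/\sigma^2\le n^{-24}/\sigma^2$ in absolute value, because $|\partial_{q_i}\partial_{q_j}\mu_q(f)|\le1$. Hence \eqref{eq:heat} gives
\begin{equation}\label{eq:quadratic}
|\partial_tP|\le\tfrac12\bE|v^TRv|+n^{-22}\sigma^{-2}.
\end{equation}

We now bound the quadratic form. Let $b_i=a_i$ if $\omega_i=1$, and $b_i=-a_i$ otherwise, so that $\mu_{q_i}(\omega_i)=\Phi(b_i)$. If $v_i\ne0$, then $i$ is pivotal, $|b_i|\le K$ and $v_i=\lambda(b_i)/\sigma$. Also $I_q(\omega)=\sum_{i\in\Piv(\omega)}\ell(b_i)$. Lemma~\ref{lem:mills} therefore yields
\[
\|v\|_\infty\le\frac{1+K}\sigma,\qquad\|v\|_2\le\frac{C\sqrt{I_q(\omega)}}\sigma,\qquad\|v\|_1\le\frac{CKI_q(\omega)}\sigma .
\]
Suppose that $I_q(\omega)\le S$. Using \eqref{eq:rip} and $K\rho\sqrt S\le7$, we obtain
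\[
|v^TRv|\le\frac C\sigma\big(\rho\sqrt S+K\rho^2S\big)\|v\|_1\le\frac w{2\sigma}\|v\|_1,
\]
provided that the constant in the definition of $w$ is large enough. By tameness, the event $I_q(\omega)>S$ has probability at most $n^{-20}$ for each value of $g$. On this event we use $|R_{ij}|\le1$, which gives $|v^TRv|\le n^2(1+K)^2/\sigma^2$. Substituting both bounds into \eqref{eq:quadratic}, we arrive at the differential inequality
\begin{equation}\label{eq:diffineq}
|\partial_tP|\le\frac w{2\sqrt{1-t}}\,D+\frac{n^{-17}}{1-t},
\end{equation}
valid for all $\theta$.

Let every $\theta_i$ equal $\theta(t)=u-w\sqrt{1-t}$. Then $\theta'(t)=w/(2\sqrt{1-t})$, so \eqref{eq:diffineq} gives
\[
\frac{\mathrm d}{\mathrm dt}P(t,\theta(t))=\partial_tP-\theta'(t)D\le\frac{n^{-17}}{1-t}.
\]
We have $P(0,\theta(0))=\mu_{\tail(u-w)}(f)$. Integrating up to $t_0=1-n^{-40}$ shows that
\[
P(t_0,\theta(t_0))\le\mu_{\tail(u-w)}(f)+40n^{-17}\log n.
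\]
At time $t_0$ we have $\sigma=n^{-20}$. The sets $\omega$ and $\{i:g_i\ge u\}$ then differ at $i$ only if $g_i$ lies between $u$ and $(u-\sigma(w+\xi_i))/\sqrt{t_0}$. This interval is independent of $g_i$ and has expected length $O(n^{-20})$. So the two sets agree with probability $1-O(n^{-19})$, and the upper bound follows.

For the lower bound take $\theta(t)=u+w\sqrt{1-t}$. Along this path the derivative is at least $-n^{-17}/(1-t)$, and the rest is unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
Write $x=\gamma/\|\gamma\|$ with $\gamma$ a standard Gaussian vector in $\bR^d$, and let $g_i=\langle\gamma,x_i\rangle$. Then $g\sim\mathcal N(0,I+R)$. By Lemma~\ref{lem:rip}, with probability at least $1-n^{-30}$,
\[
\{i:g_i\ge(1+\delta)z\}\subseteq\omega^x\subseteq\{i:g_i\ge(1-\delta)z\}.
\]
The assumption on $d$ makes $\rho\sqrt S$ an arbitrarily small constant multiple of $\eps/\sqrt{\log n}$. So Lemma~\ref{lem:gauss} applies with $u=(1\pm\delta)z$, and $\delta z+w\le c_0\eps/\sqrt{\log n}$. By Lemma~\ref{lem:quantile}, the densities $\tail(z\pm(\delta z+w))$ lie between $(1-\eps)p$ and $(1+\eps)p$. Since $f$ is increasing, the proposition follows.
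\end{proof}

\section{Bounding the pivotal information}\label{sec:tame}

When $f(\omega)=1$, all pivotal coordinates lie in a single minterm, and $I_q(\omega)$ is easy to bound. When $f(\omega)=0$, they can be very numerous. The idea is that a slight thinning of $\omega$ leaves most of them pivotal, and then undoing the thinning is likely to hit one of them.

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
Replacing $f,\omega,q$ by $f^*,[N]\setminus\omega,1-q$ preserves the pivotal information. So it suffices to consider $f$.

Fix $q$, let $\kappa_i=\log\frac1{1-q_i}$, and let $\eta\in(0,1/2]$ be a parameter. Generate $\omega\sim\mu_q$ as the union of two independent random sets $\omega^0,\omega^1$ with independent coordinates, where
\[
\Pb[i\notin\omega^0]=e^{-(1-\eta)\kappa_i},\qquad\Pb[i\notin\omega^1]=e^{-\eta\kappa_i}.
\]
Let $U$ be the sum of $\kappa_i$ over all $i$ with $f(\omega^0\cup\{i\})=1$. If $f(\omega)=0$, then $\omega^1$ contains none of these $i$. Given $\omega^0$, this has probability $e^{-\eta U}$. Thus
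\begin{equation}\label{eq:coding}
\bE\big[e^{\eta U}\one[f(\omega)=0]\big]\le1.
\end{equation}

Given $\omega$, an element $j\in\omega$ is missing from $\omega^0$ with probability
\[
\pi_j=\frac{e^{\eta\kappa_j}-1}{e^{\kappa_j}-1}.
\]
If $f(\omega)=0$ and $i$ is pivotal, then there is a minterm $T$ with $T\setminus\omega=\{i\}$. Call $\omega$ \emph{robust} if $f(\omega)=0$ and, for every pivotal $i$, some such $T$ satisfies $\sum_{j\in T\setminus\{i\}}\pi_j\le1/2$. Given a robust $\omega$, each pivotal $i$ is counted in $U$ with probability at least $1/2$. Moreover $I_q(\omega)=\sum_{i\in\Piv(\omega)}\kappa_i$, so $\bE[U\mid\omega]\ge I_q(\omega)/2$. By \eqref{eq:coding} and Jensen's inequality, $\bE[e^{\eta I_q(\omega)/2}\one[\omega\text{ is robust}]]\le1$. Hence
\begin{equation}\label{eq:robust}
\Pb\big[\omega\text{ is robust and }I_q(\omega)>44\eta^{-1}\log n\big]\le n^{-22}.
\end{equation}

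(a) Take $\eta=1/(2\Delta)$. Convexity gives $\pi_j\le\eta$, so every $\omega$ with $f(\omega)=0$ is robust, and \eqref{eq:robust} deals with this case. If $f(\omega)=1$, then $\Piv(\omega)$ lies in a minterm contained in $\omega$, and so has size at most $\Delta$. With probability at least $1-n^{-22}$, the set $\omega$ contains no $i$ with $q_i<n^{-23}$, and then $I_q(\omega)\le23\Delta\log n$.

(b) Let $L=\log M+24\log n$ and $\eta=1/(20L\log n)$. Consider the at most $M(n+1)$ sets $T'$ that are either a minterm or a minterm with one element removed. With probability at least $1-n^{-22}$, every such $T'$ contained in $\omega$ satisfies
\[
\sum_{j\in T'}(1-q_j)\le\sum_{j\in T'}\log\frac1{q_j}\le L.
\]
Assume this. If $f(\omega)=1$, then $I_q(\omega)\le L$. If $f(\omega)=0$, we check that $\omega$ is robust. When $\kappa_j\le3\log n$, the inequalities $e^{\eta\kappa_j}-1\le2\eta\kappa_j$ and $\kappa_j/(1-e^{-\kappa_j})\le1+\kappa_j$ give
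\[
\pi_j\le2\eta(1+\kappa_j)e^{-\kappa_j}\le8\eta(1-q_j)\log n.
\]
Otherwise $\pi_j\le e^{-(1-\eta)\kappa_j}\le n^{-2}$. So $\sum_{j\in T'}\pi_j\le8\eta L\log n+1/n\le1/2$, as required. By \eqref{eq:robust}, $f$ is $(880L\log^2n)$-tame.
\end{proof}

\section{Independent sets and colourings}\label{sec:colour}

It is about as likely that $1/p$ given pairs are all non-edges as that a fair coin shows heads. This suggests allowing degrees $1/p$ times larger in certificates that consist of non-edges.

\begin{theorem}\label{thm:avoid}
Let $\Delta\ge1$ and $d\ge C\eps^{-2}\Delta\log^6n$. Let $\cF$ be a family of graphs on $[n]$ of maximum degree at most $\Delta/p$, and let $\cQ$ be the set of graphs that are edge-disjoint from some member of $\cF$. Then
\[
\Pb[G(n,d,p)\in\cQ]\ge\Pb[G(n,(1+\eps)p)\in\cQ]-n^{-10}.
\]
\end{theorem}

In order to use Lemma~\ref{lem:tame}(b), we show that few certificates are needed at any one vertex. We say that a set \emph{avoids} $A$ if it is disjoint from $A$.

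\begin{lemma}\label{lem:sparsify}
Let $\cA$ be a family of subsets of $[N]$ of size at most $\Delta/p$. There is a subfamily $\cB$ with $|\cB|\le\exp(C\Delta\log^2n)$ such that $\omega^0\sim\mu_{(1+\eps)p}$ avoids a member of $\cA$, but no member of $\cB$, with probability at most $n^{-20}$.
\end{lemma}

\begin{proof}
List $\cA$ as $A_1,A_2,\dots$, and let $E_j$ consist of the sets that avoid $A_j$ and no earlier member. Put $r=p/(4\Delta)$, and take $s,s'\sim\mu_r$ independent of each other and of $\omega^0$. The sets $\omega=\omega^0\cup s$ and $\omega'=\omega^0\cup s'$ both have law $\mu_q$, where $q=1-(1-(1+\eps)p)(1-r)$. Note that $p\le q\le\min(3p,7/8)$. Since $\Pb[i\in\omega'\setminus\omega]=(1-q)r$, the pair $(\omega,\omega')$ is $\beta$-resampled with $\beta=r/q\ge1/(12\Delta)$.

If $\omega^0\in E_j$ and $s\cup s'$ avoids $A_j$, then $\omega,\omega'\in E_j$. The second condition has probability at least $1-2r|A_j|\ge1/2$. So Lemma~\ref{lem:sse} gives
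\[
\Pb[\omega^0\in E_j]\le2\,\Pb[\omega,\omega'\in E_j]\le2\mu_q(E_j)^{1+c/(\Delta\log n)}.
\]
Let $M=\exp(C\Delta\log^2n)$ and $\cB=\{A_j:\mu_q(E_j)\ge1/M\}$. The events $E_j$ are disjoint, so $|\cB|\le M$ and
\[
\sum_{A_j\notin\cB}\Pb[\omega^0\in E_j]\le2M^{-c/(\Delta\log n)}\le n^{-20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Use the graphs $G_j$ and the conditioning from the proof of Theorem~\ref{thm:main}. The graph lies in $\cQ$ exactly when the neighbourhood of $j$ in $[j-1]$ avoids a member of a certain family $\cA$. This family consists of the sets $\{a<j:aj\in H\}$ for those $H\in\cF$ that contain none of the edges already fixed.

Take $\cB$ from Lemma~\ref{lem:sparsify}, and let $f$ indicate that a set meets every member of $\cB$. Then $f^*$ has at most $|\cB|$ minterms, so $f$ is $(C\Delta\log^4n)$-tame. If $x_1,\dots,x_{j-1}$ are almost orthogonal, Proposition~\ref{prop:vertex} gives
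\[
\Pb[\omega^{x_j}\text{ avoids some }A\in\cA]\ge1-\mu_{(1+\eps)p}(f)-n^{-14}\ge\Pb[\omega^0\text{ avoids some }A\in\cA]-2n^{-14}.
\]
Hence $\Pb[G_j\in\cQ]\ge\Pb[G_{j-1}\in\cQ]-3n^{-14}$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
Fix $0<\eps\le1/8$. Since $\alpha\chi\ge n$, it suffices to show that with high probability $\chi\le(1+4\eps)n/k$ and $\alpha\le(1+4\eps)k+1$.

The theorems of Bollob\'as and \L uczak \cite{Bol88,Luc91} state that $\chi(G(n,q))=(1+o(1))n\log\frac1{1-q}/(2\log(nq))$ with high probability, if $nq\to\infty$ and $q$ is bounded away from $1$. We have $\log\frac1{1-(1+\eps)p}\le(1+3\eps)\log\frac1{1-p}$. So, with high probability, $G(n,(1+\eps)p)$ has a colouring with at most $(1+4\eps)n/k$ colours. By a first moment bound, with high probability it has no independent set of size above $4(\log n)/p$.

Let $\cF$ consist of the spanning disjoint unions of at most $(1+4\eps)n/k$ cliques, each of size at most $4(\log n)/p$. Theorem~\ref{thm:avoid} with $\Delta=4\log n$ gives the bound on $\chi(G(n,d,p))$.

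Next let $m=\lceil(1+4\eps)k\rceil+1$. Suppose that $j<\min(m,n)$ and that $x_1,\dots,x_j$ are almost orthogonal. Apply Proposition~\ref{prop:vertex} to the function $\omega_1\vee\dots\vee\omega_j$, whose minterms have size one. A new point is adjacent to none of the $x_i$ with probability at most
\[
(1-(1-\eps)p)^j+n^{-14}\le(1+n^{-11})(1-p)^{(1-2\eps)j}.
\]
Here we used $1-(1-\eps)p\le(1-p)^{1-2\eps}$ and $(1-p)^j\ge n^{-3}$. Expose the points of an $m$-set in order. It follows that the expected number of independent $m$-sets with almost orthogonal points is at most
\[
2\binom nm(1-p)^{(1-2\eps)\binom m2}\le2\Big(\frac{en}m\,(np)^{-(1-2\eps)(1+4\eps)}\Big)^m\le2(np)^{-\eps m}=o(1),
\]
since $m\ge\log(np)/p\ge e/p$. By Lemma~\ref{lem:rip}, with high probability there is no independent $m$-set at all.
\end{proof}

\section{Optimality of the dimension}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(a)]
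We use the excess of triangles found in \cite{BDER16,LMSY22}, and include a proof that covers our range of $d$. Let $F_d(t)$ be the probability that the first coordinate of a uniform point of $\bS^{d-1}$ is at least $t$. It is proportional to $\int_t^1(1-u^2)^{(d-3)/2}\,\mathrm du$. Deleting a coordinate and renormalizing shows that $F_{d-1}(t)\ge F_d(t)$ for $t\ge0$.

Condition on $x_1$, and on $a=\langle x_1,x_2\rangle\ge\tau$ and $b=\langle x_1,x_3\rangle\ge\tau$. Then $23$ is an edge with probability
\[
F_{d-1}\bigg(\frac{\tau-ab}{\sqrt{(1-a^2)(1-b^2)}}\bigg).
\]
The derivative of the argument in $a$ has the sign of $a\tau-b\le0$, and similarly for $b$. So the argument is at most $\tau/(1+\tau)\le\tau-\tau^2/2$. For $\tau\le u\le1$ we have $1-(u-\tau^2/2)^2\ge(1-u^2)(1+\tau^3/2)$. Shifting the variable of integration, we get
\[
F_d(\tau-\tau^2/2)\ge(1+\tau^3/2)^{(d-3)/2}p\ge(1+d\tau^3/8)p.
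\]
A standard Gaussian vector in $\bR^d$ is longer than $2\sqrt d$ with probability at most $e^{-d/2}\le1/n$. Hence $\tail(2\tau\sqrt d)\le p+1/n\le2/n$, which gives $2\tau\sqrt d\ge\sqrt{\log n}$. If $c$ is small, it follows that a triple forms a triangle with probability at least $(1+30\eps)p^3$.

Let $X$ count the triangles in $G(n,d,p)$, and put $\nu=\binom n3p^3$, so that $\eps^3/7\le\nu\le\eps^3/6$. Triangles sharing at most one vertex are independent, by rotational invariance. Given one triangle, another triple sharing an edge with it is a triangle with probability at most $p$. Thus $\bE X^2\le\bE X\,(1+3np+\bE X)$. Since $\bE X\ge(1+30\eps)\nu$ and $(1+30\eps)\nu\le\eps$,
\[
\Pb[X>0]\ge\frac{\bE X}{1+3\eps+\bE X}\ge\frac{(1+30\eps)\nu}{1+4\eps}\ge(1+6\eps)\nu.
\]
On the other hand, $G(n,(1+\eps)p)$ contains a triangle with probability at most $(1+\eps)^3\nu\le(1+5\eps)\nu$. The difference is at least $\eps\nu\ge\eps^4/7$.
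\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(b)]
We localize the entropy obstruction of \cite{BB24}. Let $\cG$ be the set of graphs on $[n]$ that have all degrees in $[np/2,2np]$ and arise from points of $\bS^{d-1}$ with no inner product equal to $\tau$. Since $np\ge C\log n$, with high probability $G(n,d,p)\in\cG$.

By Warren's theorem \cite{War68}, $m$ real polynomials of degree at most $2$ in $l\le m$ variables have at most $(8em/l)^l$ strict sign patterns. Taking $m=\binom n2$ and $l=nd$ gives $|\cG|\le n^{2nd}$.

By Vizing's theorem, each $G\in\cG$ splits into $\lfloor3np\rfloor$ matchings, some possibly empty. The $\Delta$ largest of these form a subgraph $H(G)$ with maximum degree at most $\Delta$ and at least $\Delta n/12$ edges. Let $\cP$ be the property of containing an isomorphic copy of some $H(G)$. Then $\cG\subseteq\cP$, whereas
\[
\Pb[G(n,3/4)\in\cP]\le n^{2nd}\,n!\,(3/4)^{\Delta n/12}=o(1),
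\]
because $\Delta\ge Cd\log n$.
\end{proof}

\appendix
\section{Proofs of the preliminary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:mills}]
For $a\le0$ the first inequality is the standard bound on the Mills ratio, and for $a\ge0$ we have $\lambda(a)\le2\phi(0)<1$. The functions $\lambda$ and $\ell$ are positive and continuous, so it suffices to check the other two inequalities at infinity. As $a\to-\infty$ we have $\lambda(a)\sim|a|$ and $\ell(a)\sim a^2/2$. As $a\to+\infty$ we have $\lambda(a)\sim\phi(a)$ and $\ell(a)\sim\phi(a)/a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rip}]
Let $\Gamma$ be a $d\times n$ standard Gaussian matrix with columns $\gamma_i$, and let $x_i=\gamma_i/\|\gamma_i\|$. Fix a set of $s$ columns. With probability at least $1-2e^{-t^2/2}$, every unit vector $u$ supported on this set satisfies $|\|\Gamma u\|-\sqrt d|\le\sqrt s+t$ \cite[Theorem~II.13]{DS01}. (The lower bound is trivial when $s>d$.) Take $t=8\sqrt{s\log n}$ and a union bound over all sets. With probability at least $1-n^{-30}$,
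\[
\|\Gamma u\|=(1\pm\delta\sqrt s)\sqrt d\,\|u\|_2\qquad\text{for all $s$ and all $s$-sparse $u$}.
\]
The case $s=1$ gives the first assertion. For $s$-sparse $v$, taking $u_i=v_i/\|\gamma_i\|$ gives $\|\sum_i v_ix_i\|=(1\pm4\delta\sqrt s)\|v\|_2$. So every principal submatrix of $R$ of order at most $s$ has operator norm at most $\delta_s=8\delta\sqrt s+16\delta^2s$.

For general $v\ne0$, let $s=\lceil\|v\|_1^2/\|v\|_2^2\rceil\le2\|v\|_1^2/\|v\|_2^2$. Split $v$ into blocks $v^1,v^2,\dots$ of $s$ coordinates, in order of decreasing absolute value. Then $\|v^{a+1}\|_2\le\|v^a\|_1/\sqrt s$, so $\sum_a\|v^a\|_2\le\|v\|_2+\|v\|_1/\sqrt s\le2\|v\|_2$. Therefore
\[
|v^TRv|\le\delta_{2s}\Big(\sum_a\|v^a\|_2\Big)^2\le64\delta\|v\|_1\|v\|_2+256\delta^2\|v\|_1^2,
\]
which implies \eqref{eq:rip}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quantile}]
We have $z\ge0$ because $p\le1/2$. For a standard Gaussian vector $\gamma$ in $\bR^d$, the number $p$ is the probability that its first coordinate is at least $\tau\|\gamma\|$. So Lemma~\ref{lem:rip} gives
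\[
\tail((1+\delta)z)-n^{-30}\le p\le\tail((1-\delta)z)+n^{-30}.
\]
In particular $\tail(z/2)\ge n^{-4}$, so $z\le6\sqrt{\log n}$. By Lemma~\ref{lem:mills}, the derivative of $\log\tail$ is $O(\sqrt{\log n})$ on $[z-1,z+1]$. Hence, if $c_0$ is small, $\tail$ varies by a factor of at most $1+\eps/4$ on the interval $z\pm c_0\eps/\sqrt{\log n}$. The assumption on $d$ gives the stated bound on $\delta z$, so this interval contains $(1\pm\delta)z$. Since $n^{-30}\le\eps p/10$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sse}]
Let $H_t$ be the semigroup that resamples each coordinate at rate $1$. Its logarithmic Sobolev constant is that of a single coordinate, namely $a=(1-2q)/\log\frac{1-q}q$, read as $1/2$ when $q=1/2$. Consequently $\|H_th\|_2\le\|h\|_{1+e^{-4at}}$ for all $h$. These facts are Lemma~3.2, Theorem~A.2 and the dual form of Theorem~3.5 in \cite{DSC96}. Note that $c/\log n\le a\le1/2$. Choose $t$ with $e^{-2t}=1-\beta$, so that $2t\ge\beta$. Then
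\[
\Pb[\omega,\omega'\in E]=\|H_t\one_E\|_2^2\le\mu_q(E)^{1+\tanh(2at)}\le\mu_q(E)^{1+a\beta/2}.\qedhere
\]
\end{proof}

\end{document}
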